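\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hu}{\mathcal{H}^1}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\divv}{div}

\title{A Bossel--Daners inequality for planar composites\\ and global optimality in two-phase insulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimise the first Robin eigenvalue of $-\divv(\rho\nabla\,\cdot\,)$ over all planar Lipschitz domains and all measurable conductivities $\rho$ with a prescribed distribution. For every distribution and every Robin parameter $\beta\in(0,+\infty]$, the minimiser is unique up to translations. It is the only radially layered disc whose conductivity is a non-increasing function of its own heat flux. For two phases, this gives a necessary and sufficient condition for a uniformly coated disc to be the best of all insulated bodies. A coated disc with core radius $r$ is optimal for every thickness and every insulator exactly when $\beta r\le (j'_{1,1})^2$. Thus, in the plane, the local stability threshold in $\beta$ found by Cristoforoni and Villone is a global one, even when the conductor is free to change shape.\smallskip

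\textsc{Keywords: Bossel--Daners inequality, optimal design, rearrangements, thermal insulation, symmetry-breaking}

\textsc{MSC 2020: 35P15; 49Q10; 49K20}
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $A\subset\R^2$ be a \emph{domain}, by which we mean a bounded, connected, open set with Lipschitz boundary. Let $\rho$ be a \emph{conductivity} on $A$, that is, a measurable function lying between two positive constants. For $\beta\in(0,+\infty]$ we study the problem
\[
\begin{cases}
-\divv(\rho\nabla u)=\la u&\text{in }A,\\
\rho\,\partial_\nu u+\beta u=0&\text{on }\partial A,
\end{cases}
\]
whose first eigenvalue is
\[
\la_\beta(A;\rho)=\min_{u\in H^1(A)\setminus\{0\}}\frac{\displaystyle\int_A\rho|\nabla u|^2\,dx+\beta\int_{\partial A}u^2\,d\Hu}{\displaystyle\int_Au^2\,dx}.
\]
When $\beta=+\infty$, the minimum is taken in $H^1_0(A)$, the boundary term is dropped, and $1/\beta=0$. This eigenvalue is simple, and it is the only one with a positive eigenfunction.\medskip

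The number $\la_\beta(A;\rho)$ is the exponential rate at which the body cools by convection. In the basic model of insulation, $\rho=1$ in a conductor $\Om\subset A$ and $\rho=a<1$ in the insulator $A\setminus\Om$. In this case we write $\la_\beta(\Om,A)$.\medskip

For constant $\rho$, the ball has the smallest eigenvalue among sets of given volume, by the theorem of Bossel and Daners \cite{B86,D06}. For variable $\rho$, the theory has mostly been developed under Dirichlet conditions. Krein \cite{K55} solved the one-dimensional two-phase problem. Alvino, Trombetti and Lions \cite{AT83,ATL89} proved that there is a radial minimiser among conductivities with a given distribution; see also \cite{CMS09}, and \cite{CL96,CD17} for other fixed domains. Identifying this minimiser is a separate difficulty. Already for two phases, the better conductor need not form a central ball \cite{CLM12,MY14}. Laurain \cite{L14} found the optimum when the two conductivities are sufficiently close.\medskip

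In insulation, symmetry itself is in question. In the thin-layer limit, the best coating of a ball can be non-uniform, as shown in \cite{BBN17} for Dirichlet conditions and in \cite{DPO} for Robin conditions. Cristoforoni and Villone recently studied layers of positive thickness through the second shape derivative. Let $\beta^*$ be the parameter for which the first Robin eigenvalue of the Laplacian on $B_r$ equals the first positive Neumann eigenvalue $\la^N(B_r)$. In the plane,
\[
\beta^*=\frac{(j'_{1,1})^2}{r}\approx\frac{3.39}{r},
\]
where $j'_{1,1}$ is the first positive zero of the derivative of the Bessel function $J_1$.

\begin{teor}[{\cite[Theorem 1.2 and Remark 1.3]{CV}}]\label{CVthm}
Let $0<a<1$. If $\beta\le\beta^*$, then for every $R>r$ the ball $B_R$ strictly minimises $\la_\beta(B_r,\cdot)$ among sets of the same volume that are sufficiently close to it in $C^{2,\alpha}$. If $\beta^*<\beta<+\infty$ and $R$ is close to $r$, small translations of $B_R$ lower the eigenvalue.
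\end{teor}

This result keeps the conductor fixed and compares only nearby coatings. The global question behind it is the following.
\begin{center}
\emph{Given the materials, which body cools most slowly, and when is it the uniformly coated ball?}
\end{center}
We answer this in the plane, for any number of materials and any contrast between them.\medskip

Fix a conductivity $\rho_0$ on $B_R$. A pair $(A,\rho)$ is \emph{admissible} if $|\{\rho>t\}|=|\{\rho_0>t\}|$ for every $t\ge0$; in particular $|A|=\pi R^2$. If $\rho$ is a radial conductivity on $B_R$, the positive first eigenfunction has the form $U(|x|)$, and its \emph{heat flux} $q=-\rho U'$ is continuous. We call $\rho$ \emph{flux-ordered} if it agrees almost everywhere with a non-increasing function of $q$. In other words, the poorer conductors lie where the flux is larger.

\begin{teor}\label{main}
For every $\rho_0$ and every $\beta\in(0,+\infty]$, there is exactly one admissible flux-ordered radial conductivity $\rho^\sharp$ on $B_R$. Every admissible pair satisfies
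\[
\la_\beta(A;\rho)\ge\la_\beta(B_R;\rho^\sharp),
\]
with equality if and only if, after a translation, $A=B_R$ and $\rho=\rho^\sharp$ a.e. Moreover, $\rho^\sharp$ is non-increasing in $|x|$ up to some radius $s_0\in(0,R]$ and non-decreasing beyond it.
\end{teor}

Global optimality of a design can therefore be decided from its own radial eigenfunction. For the insulation problem, the outcome is as follows.

\begin{teor}\label{twophase}
Let $0<a<1$, $0<r<R$ and $\beta\in(0,+\infty]$, and let $U$ be the radial profile of the first eigenfunction of the pair $(B_r,B_R)$. Consider the statement
\begin{equation}\label{FK}
\la_\beta(\Om,A)\ge\la_\beta(B_r,B_R)\quad\text{whenever }|\Om|=\pi r^2\text{ and }|A|=\pi R^2,
\end{equation}
where $A$ is any domain and $\Om$ is any measurable subset of $A$.
\begin{itemize}
\item Statement \eqref{FK} is true if and only if
\begin{equation}\label{flux}
|U'(r^-)|\le a\,|U'(R)|,
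\end{equation}
and then equality holds only for concentric discs. If \eqref{flux} fails, the optimal $A$ is still a disc, and the insulator fills a single annulus $\{r_1<|x|<r_2\}$ with $0<r_1<r_2<R$.
\item If $\beta\le\beta^*$, then \eqref{FK} is true for every $a$ and every $R$. If $\beta>\beta^*$, then for each $a$ it is false when $R$ is close to $r$.
\end{itemize}
\end{teor}

\begin{oss}
Taking $\Om=B_r$, we see that for $\beta\le\beta^*$ the planar local minimisers of Theorem~\ref{CVthm} are the unique global minimisers. The corresponding assertion is false in every dimension $n\ge3$ (Section~\ref{high}). We do not settle the problem with the core fixed to be $B_r$ in the range where \eqref{flux} fails but $\la_\beta(B_r,B_R)\le\la^N(B_r)$.
\end{oss}

The reduction to the disc combines Bossel's level-set method \cite{B86,D06,BD10} with the pseudo-rearrangement of the coefficient used by Alvino and Trombetti \cite{AT83}. Bossel's method needs the bound $q/U\le\beta$, which a general layered disc need not satisfy. We obtain it, up to the minimal eigenvalue, by moving outer layers to the centre. Ordering by the flux is a familiar necessary condition in optimal design (see \cite{CL96}). The main point here is that it is also sufficient. A Pohozaev identity shows that every flux-ordered layering is a strict local minimiser, and a connectedness argument then shows that there is only one.\medskip

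\noindent Section~\ref{tools} collects facts on rearrangements and on the radial equation. Section~\ref{critical} introduces critical layerings and proves the Pohozaev identity. Theorems~\ref{main} and~\ref{twophase} are proved in Section~\ref{proofs}. Section~\ref{further} treats Dirichlet conditions, the thin-layer limit and higher dimensions.

\section{Notation and tools}\label{tools}

Set $V=R^2$. We describe a radial conductivity by its \emph{resistivity} $\ga(v)=1/\rho(x)$, where $v=|x|^2\in(0,V)$. This change of variable carries $dx/\pi$ to $dv$.

\subsection{Rearrangements}

Let $f\ge0$ be measurable, either on $(0,V)$ or on a domain of area $\pi V$ equipped with $dx/\pi$. We write $f^*$ for its decreasing rearrangement on $(0,V)$. By Ryff's theorem \cite[Ch.~2, Theorem 7.5]{BS}, there is a measure-preserving map $\tau$ into $(0,V)$ such that $f=f^*\circ\tau$ a.e.

Let $\ga_0=(1/\rho_0)^*$, taken left-continuous on $(0,V]$ and continuous at $0$. Define
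\[
\K=\Big\{\ga\in L^\infty(0,V):\ \int_E\ga\le\int_0^{|E|}\ga_0\ \text{ for all measurable }E,\quad\int_0^V\ga=\int_0^V\ga_0\Big\}.
\]
The elements of $\K$ take values in $[\ga_0(V),\ga_0(0)]$. The set $\K$ is convex, invariant under rearrangement, and contains $\ga_0$. We give it the weak$^*$ topology, in which it is compact and metrisable. The next lemma is classical (compare \cite{ATL89,Bu87}).

\begin{lemma}\label{bath}
Let $y\ge0$ be continuous on $[0,V]$, and set
\begin{equation}\label{mg}
m(t)=|\{y>t\}|,\qquad g(t)=\ga_0(m(t)),
\end{equation}
so that $g$ is non-decreasing and right-continuous. The maximum of $\int\ga y$ over $\ga\in\K$ is $\int\ga_0y^*$. For every maximiser $\ga$ and every $t$,
\begin{equation}\label{order}
\ga\ge g(t)\ \text{ a.e. in }\{y>t\},\qquad\ga\le g(t)\ \text{ a.e. in }\{y\le t\}.
\end{equation}
In particular, $g(y^-)\le\ga\le g(y)$ a.e. If all level sets of $y$ are null, then $g(y)$ is the only maximiser, and it is a rearrangement of $\ga_0$.
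\end{lemma}

\begin{proof}
We have
\[
\int_0^V\ga y=\int_0^\infty\int_{\{y>t\}}\ga\,dv\,dt\le\int_0^\infty\int_0^{m(t)}\ga_0\,dv\,dt=\int_0^V\ga_0y^*,
\]
with equality for $\ga=\ga_0\circ\tau$, where $y=y^*\circ\tau$. Hence a maximiser satisfies $\int_{\{y>t\}}\ga=\int_0^{m(t)}\ga_0$ for a.e.\ $t$, and for all $t$ by right-continuity. If $E\subset\{y>t\}$, the constraint for $\{y>t\}\setminus E$ gives $\int_E\ga\ge g(t)|E|$. If $E\subset\{y\le t\}$, the constraint for $\{y>t\}\cup E$ gives the opposite bound. This proves \eqref{order}. For the last assertion, $g$ has at most countably many jumps, and $m\circ y$ preserves measure when the level sets are null.
\end{proof}

\subsection{The radial equation}

For $\ga\in\K$ and $\mu>0$, let $Q=Q_{\ga,\mu}$ solve
\begin{equation}\label{string}
Q''+\frac{\mu\ga}{4v}\,Q=0\quad\text{in }(0,V),\qquad Q(0)=0,\quad Q'(0)=1.
\end{equation}
Since $|Q(v)/v|\le\max_{[0,v]}|Q'|$, Picard iteration and Gronwall's lemma give a unique solution in $C^{1,1}([0,V])$, with bounds that are uniform for bounded $\mu$. By compactness and uniqueness, $Q$ depends continuously on $(\ga,\mu)$ in the $C^1$ norm.

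The function $u(x)=Q'(|x|^2)$ is, up to a factor, the only radial $H^1$ solution of $-\divv(\rho\nabla u)=\mu u$. Its flux is $q=\mu Q/(2\sqrt v)$. Hence $\la(\ga):=\la_\beta(B_R;\rho)$ is the only $\mu$ for which
\begin{equation}\label{bc}
Q'>0\ \text{ on }[0,V),\qquad Q'(V)=\frac{\mu}{2\beta R}\,Q(V).
\end{equation}
The values $\la(\ga)$ lie between two positive constants. Conditions \eqref{bc} pass to the limit, because $Q'\ge0$ on $[0,V]$ forces $Q'$ to decrease strictly. Therefore $\ga\mapsto(\la(\ga),Q_{\ga,\la(\ga)})$ is continuous from $\K$ to $\R\times C^1([0,V])$, and
\[
\la^\sharp=\min_{\ga\in\K}\la(\ga)
\]
is attained.

On an initial interval where $Q'>0$, define
\[
y=\frac{Q^2}{v},\qquad p=\frac{vy'}{y}=\frac{2vQ'}{Q}-1,\qquad z=\frac{\mu Q}{2\sqrt v\,Q'}=\frac{\mu\sqrt v}{1+p}.
\]
Thus $y$ is a multiple of $q^2$, and $z=q/U$. The functions $y$ and $p$ extend continuously to the closed interval, $y$ is Lipschitz, $y(0)=0$ and $p(0)=1$. Since $Q$ is strictly concave, $-1\le p<1$ for $v>0$. From \eqref{string},
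\begin{gather}
2p'=\frac{1-p^2}{v}-\mu\ga,\label{ricp}\\
2(\sqrt v\,z)'=\mu+\ga z^2,\label{ricz}\\
\big(y(1-p^2)\big)'=\mu\ga\,v\,y'.\label{energy}
\end{gather}
The boundary condition in \eqref{bc} reads
\begin{equation}\label{bcp}
1+p(V)=\mu R/\beta.
\end{equation}
Unless another value of $\mu$ is specified, $Q,y,p$ refer to $\mu=\la=\la(\ga)$. A tilde marks the same objects for $\tilde\ga$. We compare two layerings through Picone's identity.

\begin{lemma}\label{picone}
Let $\ga,\tilde\ga\in\K$ and $w=\log(\tilde y/y)$. Then
\begin{equation}\label{pic}
(\tilde\la-\la)\Big(\int_0^V\tilde\ga\tilde y\,dv+\frac{2R}{\beta}\,\tilde y(V)\Big)=\int_0^Vv\tilde y\,(w')^2\,dv-\la\int_0^V(\tilde\ga-\ga)\tilde y\,dv.
\end{equation}
If $\tilde\la=\la$ and $w$ is constant, then $\tilde\ga=\ga$.
\end{lemma}

\begin{proof}
By \eqref{string},
\[
4\big(\tilde Q\tilde Q'-\tilde Q^2Q'/Q\big)'=v\tilde y\,(w')^2-(\tilde\la\tilde\ga-\la\ga)\tilde y.
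\]
Integrating and using \eqref{bc} gives \eqref{pic}. If $w$ is constant, then $\tilde Q=Q$, so $\tilde\la\tilde\ga=\la\ga$.
\end{proof}

\section{Critical layerings}\label{critical}

\subsection{A descent map}

For $\ga\in\K$, with associated function $y$, let $T(\ga)$ be the set of maximisers of $\tilde\ga\mapsto\int\tilde\ga y$ on $\K$. This set is non-empty and convex. The graph of $T$ is closed, since $y$ depends continuously on $\ga$ in the uniform norm. We call $\ga$ \emph{critical} if $\ga\in T(\ga)$.

\begin{lemma}\label{descent}
If $\tilde\ga\in T(\ga)$, then $\la(\tilde\ga)\le\la(\ga)$, with equality only if $\tilde\ga=\ga$. In particular, every minimiser of $\la$ on $\K$ is critical.
\end{lemma}

\begin{proof}
Exchange $\ga$ and $\tilde\ga$ in \eqref{pic}. Then $\la-\tilde\la$ is a positive multiple of
\[
\int_0^Vvy\,(w')^2\,dv+\tilde\la\int_0^V(\tilde\ga-\ga)y\,dv.
\]
Both terms are non-negative, and the first vanishes only if $w$ is constant.
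\end{proof}

\subsection{A Pohozaev identity}

We call $y$ \emph{unimodal} if, for some $v_0\in(0,V]$, it increases strictly on $[0,v_0]$ and decreases strictly on $[v_0,V]$. Given a critical $\ga$, let $m$ and $g$ be as in \eqref{mg}, and set
\[
G(t)=\int_0^tg(s)\,ds,\qquad\Gamma(t)=tg(t)-G(t)=\int_{(0,t]}s\,dg(s),\qquad M(v)=\frac1v\int_0^vG(y(s))\,ds.
\]
The function $\Gamma$ is bounded, non-negative and non-decreasing. The function $M$ is continuous and positive on $(0,V]$.

\begin{lemma}\label{poho}
Let $\ga$ be critical. Then $y$ is unimodal, $T(\ga)=\{\ga\}$, and $\ga=g(y)$ is a rearrangement of $\ga_0$. Moreover,
\begin{gather}
y(1-p^2)=\la v\,\big(G(y)-M\big),\label{P1}\\
-2yp'=\la\big(\Gamma(y)+M\big)>0\quad\text{a.e.}\label{P2}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{bath}, $\ga=g(y)$ a.e.\ outside countably many level sets of $y$. On those sets $y'=0$ a.e., so $\ga y'=(G(y))'$ a.e. Integrating \eqref{energy} by parts gives \eqref{P1}. Together with \eqref{ricp}, this yields
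\[
-2yp'=\la\big(\ga y-G(y)+M\big).
\]
Since $\ga y\ge g(y^-)y\ge G(y)$, the function $p$ decreases strictly. As $p(0)=1$, it follows that $y$ is unimodal. In particular its level sets are null, and Lemma~\ref{bath} gives the remaining assertions.
\end{proof}

Conversely, a rearrangement of $\ga_0$ that is a non-decreasing function of its own $y$ satisfies $\int\ga y=\int\ga_0y^*$, so it is critical. The critical elements of $\K$ are therefore exactly the resistivities of the admissible flux-ordered conductivities.

\section{Proof of the main theorems}\label{proofs}

The theorems follow from three propositions, which are proved in the three subsections below.

\begin{prop}\label{unique}
The set $\K$ has exactly one critical element $\ga^\sharp$. It is the only minimiser of $\la$ on $\K$.
\end{prop}

\begin{prop}\label{sym}
Every admissible pair satisfies $\la_\beta(A;\rho)\ge\la^\sharp$. If equality holds, there is $x_0\in\R^2$ such that $A=B_R(x_0)$ and $1/\rho(x)=\ga^\sharp(|x-x_0|^2)$ a.e.
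\end{prop}

\begin{prop}\label{coated}
Let $0<a<1$. The conductivity of the pair $(B_r,B_R)$ is flux-ordered if and only if \eqref{flux} holds. This condition holds whenever $\beta\le\beta^*$. If $\beta>\beta^*$, it fails for $R$ close to $r$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{twophase}]
Set $\rho^\sharp(x)=1/\ga^\sharp(|x|^2)$. By Proposition~\ref{unique}, this is the only admissible flux-ordered conductivity. Proposition~\ref{sym} gives the inequality and the equality case. The monotonicity of $\rho^\sharp$ follows from Lemma~\ref{poho}. This proves Theorem~\ref{main}.

Now let $\rho_0$ be the conductivity of $(B_r,B_R)$. By Theorem~\ref{main}, statement \eqref{FK} is true exactly when $\rho_0$ is flux-ordered, and Proposition~\ref{coated} says when this happens. In all cases, the optimal insulator corresponds to a superlevel set of a unimodal function vanishing at $0$. It is thus an annulus with $0<r_1<r_2\le R$, and $r_2=R$ only if $\rho^\sharp=\rho_0$.
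\end{proof}

\subsection{Stability and uniqueness of critical layerings}

\begin{lemma}\label{stable}
Every critical $\ga$ is a strict local minimiser of $\la$ on $\K$.
\end{lemma}

\begin{proof}
Let $\ga_k\to\ga$ with $\la(\ga_k)\le\la(\ga)$. We must show that $\ga_k=\ga$ for large $k$. Choose $\tilde\ga_k\in T(\ga_k)$. Then $\la(\tilde\ga_k)\le\la(\ga_k)\le\la(\ga)$. Also $\tilde\ga_k\to\ga$, since $T$ has closed graph and $T(\ga)=\{\ga\}$. It suffices to prove that $\tilde\ga_k=\ga$ for large $k$, because Lemma~\ref{descent} then gives $\ga_k=\tilde\ga_k$.

We drop the index from $\tilde\ga_k$, take $k$ large, and let $o(1)$ refer to $k\to\infty$. Note that $\tilde y\to y$ and $\tilde p\to p$ uniformly. Let $y_0=y(v_0)=\max y$. The function $m$ is continuous. Hence $g$ and $\Gamma$ are continuous at $y_0$, and the measure $dg$ is concentrated on $(0,y_0)$.\medskip

\noindent\emph{Step 1: $\tilde y$ is unimodal.} If $p(V)>0$, then $\tilde p>0$ everywhere. Otherwise $v_0$ is the only zero of $p$, and \eqref{P1} gives
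\[
\frac1{v_0}<\frac{\la\,G(y_0)}{y_0}\le\la\ga_0(0).
\]
Apply \eqref{order}, with $t$ close to $y_0$, to the functions $y_k\to y$ associated with $\ga_k$. We find that, for every $\varepsilon>0$, there is a fixed neighbourhood of $v_0$ on which $\tilde\ga\ge\ga_0(0)-\varepsilon$ for large $k$. By \eqref{ricp}, $\tilde p'<0$ on a fixed neighbourhood of $v_0$. Outside it, $\tilde p$ has the sign of $p$. This proves the claim.\medskip

\noindent\emph{Step 2: reduction to translations of intervals.} Set $\sigma=2\|\tilde y-y\|_\infty$ and $I_t=\{y>t\}$. For $0<t<y_0$, the set $I_t$ is an interval with endpoints $v_1<v_2$. Here $y(v_1)=t\le y(v_2)$, with equality unless $v_2=V$. By Step~1, the superlevel set $\{\tilde y>\tilde t\}$ of length $m(t)$ is, up to endpoints, a translate $I_t+\delta(t)$.

Rearrangement is a contraction in $L^\infty$, so $|\tilde t-t|\le\sigma/2$. Thus both $I_t$ and its translate lie in the interval $I_{t-\sigma}$. Consequently,
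\begin{equation}\label{incl}
I_t+x\subset I_{t-\sigma}\ \text{ for $x$ between $0$ and }\delta(t),\qquad|\delta(t)|\le m(t-\sigma)-m(t)=o(1),
\end{equation}
uniformly in $t$. If $t\le t_*:=y(V)/2$, both intervals end at $V$, so $\delta(t)=0$. If $t>t_*$, then $I_{t-\sigma}$ lies in $S=\{y\ge t_*/2\}$, a fixed compact subset of $(0,V]$.

Almost everywhere we have
\[
\ga=g(0)+\int 1_{I_t}\,dg(t),\qquad\ga_0=g(0)+\int1_{(0,m(t))}\,dg(t).
\]
Since $\int\tilde\ga\tilde y\le\int\ga_0\tilde y^*$, it follows that
\begin{equation}\label{layer}
\int_0^V(\tilde\ga-\ga)\tilde y\,dv\le\int_{(t_*,y_0)}D(t)\,dg(t),
\end{equation}
where
\[
D(t)=\int_{I_t+\delta(t)}\tilde y\,dv-\int_{I_t}\tilde y\,dv=\int_0^{\delta(t)}\big[\tilde y(v_2+x)-\tilde y(v_1+x)\big]\,dx.
\]

\noindent\emph{Step 3: averaged concavity of $\log y$.} For $s\ge0$, define on $S$
\[
\chi_s=\frac{\la\big(\Gamma(y+s)+M\big)}{2vy},\qquad X(t)=\int_{I_t}\chi_0\,dv.
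\]
By \eqref{P2}, $-(\log y)''=-(p/v)'=\chi_0+p/v^2$. An integration by parts gives
\begin{equation}\label{sign}
\int_{I_t}\frac p{v^2}\,dv=\frac1{v_2}\log\frac{y(v_2)}t+\int_{I_t}\frac1{v^2}\log\frac yt\,dv\ge0.
\end{equation}
We claim that there is $\varepsilon=o(1)$ such that, for all $t\in(t_*,y_0)$ and all $x$ between $0$ and $\delta(t)$,
\begin{equation}\label{unif}
-\int_{I_t+x}(\log y)''\,dv\ge(1-\varepsilon)X(t),\qquad\int_{I_t+x}\chi_\sigma\,dv\le(1+\varepsilon)X(t).
\end{equation}
The function $\chi_0$ has a positive lower bound on $S$. In view of \eqref{sign}, it is enough to check that the shifts by $x$ and $\sigma$ change the averages of the integrands by $o(1)$, uniformly in $t$. Every factor except $\Gamma$ is uniformly continuous on $S$. The change in $\Gamma$ is at most
\[
\Gamma(y+\eta)-\Gamma(y-\eta),\qquad\text{where }\eta=\sigma+\|y'\|_\infty\sup|\delta|=o(1).
\]
For $t$ close to $y_0$, this is uniformly small on $I_t$, because $\Gamma$ is continuous at $y_0$. For the other values of $t$, the length of $I_t$ is bounded below. The integral of this difference over $S$ tends to zero by dominated convergence, since the level sets of $y$ are null. This proves \eqref{unif}.\medskip

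\noindent\emph{Step 4: conclusion.} Let $w=\log(\tilde y/y)$ and
\[
W(t)=\int_{I_{t-\sigma}}\frac{(w')^2}{\chi_\sigma}\,dv.
\]
Suppose that $\delta(t)>0$, so that $y(v_2)=y(v_1)$. For $0<x<\delta(t)$, by \eqref{incl}, \eqref{unif} and the Cauchy--Schwarz inequality,
\[
\log\frac{\tilde y(v_2+x)}{\tilde y(v_1+x)}=\int_{I_t+x}w'\,dv+\int_0^x\int_{I_t+s}(\log y)''\,dv\,ds\le\sqrt{(1+\varepsilon)XW}-(1-\varepsilon)Xx.
\]
Moreover $\tilde y(v_2+x)\le t+\sigma$. Using $b-c\le b\log(b/c)$ for $b,c>0$, we obtain
\[
D(t)\le(t+\sigma)\int_0^\infty\Big(\sqrt{(1+\varepsilon)XW}-(1-\varepsilon)Xx\Big)_+dx=(1+o(1))\,\frac{t\,W(t)}2,
\]
uniformly for $t>t_*$. If $\delta(t)<0$, exchange the roles of the endpoints. The estimate for the logarithm acquires the term $\log(y(v_1)/y(v_2))\le0$, so the same bound holds.

Insert this bound in \eqref{layer} and apply Fubini's theorem:
\begin{align*}
\la\int_0^V(\tilde\ga-\ga)\tilde y\,dv&\le(1+o(1))\,\frac\la2\int_S\frac{\Gamma(y+\sigma)}{\chi_\sigma}\,(w')^2\,dv\\
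&=(1+o(1))\int_S\frac{\Gamma(y+\sigma)}{\Gamma(y+\sigma)+M}\,vy\,(w')^2\,dv.
\end{align*}
Now $\Gamma$ is bounded, $\min_SM>0$, and $\tilde y/y\to1$ uniformly on $S$. For large $k$, the right-hand side is therefore at most $\theta\int_0^Vv\tilde y(w')^2\,dv$, with a fixed $\theta<1$. Since $\tilde\la\le\la$, identity \eqref{pic} forces $w$ to be constant and $\tilde\la=\la$. Hence $\tilde\ga=\ga$.
\end{proof}

To pass from stability to uniqueness, we use the standard argument that the global attractor of a gradient system is connected.

\begin{proof}[Proof of Proposition~\ref{unique}]
Let $C\subset\K$ be compact and connected. Then $T(C)=\bigcup_{\ga\in C}T(\ga)$ is compact, since $T$ has closed graph. It is also connected. Indeed, suppose that it splits into disjoint non-empty compact sets $C_1$ and $C_2$. Each convex set $T(\ga)$, $\ga\in C$, lies in one of them. The closed sets $\{\ga\in C:T(\ga)\cap C_i\ne\emptyset\}$ then disconnect $C$.

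Thus the sets $T^j(\K)$ form a decreasing sequence of non-empty compact connected sets. Their intersection $\mathcal A$ is non-empty, compact and connected, and it contains every critical element.

Let $\ga$ be a point where $\la$ attains its \emph{maximum} over $\mathcal A$. The sets $\{\hat\ga\in T^j(\K):\ga\in T(\hat\ga)\}$ are nested, compact and non-empty. Hence $\ga\in T(\hat\ga)$ for some $\hat\ga\in\mathcal A$. By maximality and Lemma~\ref{descent}, $\hat\ga=\ga$, so $\ga$ is critical. By Lemma~\ref{stable} it is a strict local minimiser. Being also a maximum point on $\mathcal A$, it is isolated in $\mathcal A$. Therefore $\mathcal A=\{\ga\}$. Finally, minimisers exist and are critical by Lemma~\ref{descent}.
\end{proof}

\begin{oss}
Since $\bigcap_jT^j(\K)=\{\ga^\sharp\}$, every sequence with $\ga_{j+1}\in T(\ga_j)$ converges to $\ga^\sharp$. Repeatedly sorting the materials by the current flux thus finds the optimum from any radial start. A related descent scheme, which sorts by $|\nabla u|$, appears in \cite{CLM12,MY14}.
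\end{oss}

\subsection{Reduction to the disc}

We first establish the bound required by Bossel's method.

\begin{lemma}\label{shift}
Let $\ga\in\K$, $0<\mu\le\la^\sharp$ and $Q=Q_{\ga,\mu}$. Then $Q'>0$ and $z<\beta$ on $[0,V)$. The same is true at $v=V$, unless $\mu=\la^\sharp$ and $\ga=\ga^\sharp$.
\end{lemma}

\begin{proof}
The continuous function $Q'-\mu Q/(2\beta\sqrt v)$ equals $1$ at $v=0$, and both inequalities hold as long as it stays positive. Suppose that it has a first zero $L\le V$. If $L=V$, then $\mu=\la(\ga)$ by \eqref{bc}, so $\mu=\la^\sharp$ and $\ga=\ga^\sharp$.

Suppose instead that $d=V-L>0$. Move the outer layers to the centre by setting
\[
\hat\ga(v)=\ga(v+L)\ \text{ on }(0,d),\qquad\hat\ga(v)=\ga(v-d)\ \text{ on }(d,V).
\]
Then $\hat\ga\in\K$, so $\hat\la=\la(\hat\ga)\ge\mu$. Let $\hat p$ correspond to $(\hat\ga,\hat\la)$, and put $e(v)=p(v)-\hat p(v+d)$ on $[0,L]$. We have $e(0)=1-\hat p(d)>0$. By \eqref{ricp} and $|\hat p|\le1$,
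\[
2e'=\frac{1-p(v)^2}v-\frac{1-\hat p(v+d)^2}{v+d}+(\hat\la-\mu)\ga\ge-\frac{p(v)+\hat p(v+d)}v\,e.
\]
Since $e$ is positive near $0$, it remains positive on $[0,L]$. However, the definition of $L$ and \eqref{bcp} give $e(L)=(\mu\sqrt L-\hat\la R)/\beta\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sym}]
Let $u>0$ be the first eigenfunction of $(A,\rho)$, with $\int_Au^2=1$. Extend $\omega=u^2\in W^{1,1}(A)$ by zero. Then $\omega\in BV(\R^2)$, and $|D\omega|$ equals $|\nabla\omega|\,dx$ in $A$ and $u^2\,d\Hu$ on $\partial A$. For this fact and the coarea formula, see \cite[Ch.~3]{AFP}. For $t\ge0$, set
\[
E_t=\{\omega>t\},\qquad\ell(t)=|E_t|/\pi.
\]
The perimeter of $E_t$ splits as $P(E_t)=P(E_t;A)+P(E_t;\partial A)$.

Write $\omega=\omega^*\circ\tau$ in $A$, with $\tau$ measure-preserving. Then $E_t=\{\tau<\ell(t)\}$ up to a null set. Moreover, $\tau=\ell(\omega)$ a.e.\ outside the level sets of $\omega$ that have positive measure, and $\nabla\omega=0$ a.e.\ on those sets. Define the pseudo-rearrangement $\bar\ga$ by
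\[
\pi\int_E\bar\ga\,dv=\int_{\tau^{-1}(E)}\frac{dx}\rho\qquad\text{for Borel sets }E\subset(0,V).
\]
Since $(1/\rho)^*=\ga_0$, we have $\bar\ga\in\K$.\medskip

\noindent\emph{The inequality.} Let $\mu>0$ be such that $Q=Q_{\bar\ga,\mu}$ satisfies $Q'>0$ and $z<\beta$ on all of $[0,V]$. Integrating \eqref{ricz} over $(0,\ell(t))$ gives
\[
2\pi\sqrt{\ell(t)}\,z(\ell(t))=\int_{E_t}\Big(\mu+\frac{z(\tau)^2}\rho\Big)dx.
\]
A further integration in $t$ yields
\[
\int_0^\infty2\pi\sqrt\ell\,z(\ell)\,dt=\mu+\int_A\frac{z(\tau)^2u^2}\rho\,dx.
\]
By the coarea formula,
\[
\int_A2z(\tau)u|\nabla u|\,dx=\int_0^\infty z(\ell)P(E_t;A)\,dt,\qquad\int_{\partial A}u^2\,d\Hu=\int_0^\infty P(E_t;\partial A)\,dt.
\]
Combining these identities, we get
\begin{equation}\label{deficit}
\begin{split}
\la_\beta(A;\rho)-\mu={}&\int_A\frac{\big(\rho|\nabla u|-z(\tau)u\big)^2}\rho\,dx+\int_0^\infty z(\ell)\big(P(E_t)-2\pi\sqrt\ell\,\big)\,dt\\
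&+\int_0^\infty\big(\beta-z(\ell)\big)P(E_t;\partial A)\,dt.
\end{split}
\end{equation}
If $\beta=+\infty$, then $P(E_t;\partial A)=0$ for a.e.\ $t$ and the last term is absent. All terms on the right are non-negative, the second by the isoperimetric inequality. Lemma~\ref{shift} allows every $\mu<\la^\sharp$. Hence $\la_\beta(A;\rho)\ge\la^\sharp$.\medskip

\noindent\emph{The equality case.} Assume that $\la_\beta(A;\rho)=\la^\sharp$. If $\bar\ga\ne\ga^\sharp$, then Lemma~\ref{shift} and continuity allow some $\mu>\la^\sharp$ in \eqref{deficit}, which is impossible. Thus $\bar\ga=\ga^\sharp$.

The function $\bar\ga\circ\tau$ is the $L^2$ projection of $1/\rho$ onto the functions of $\tau$. It has the same norm as $1/\rho$, because $\ga^\sharp$ is a rearrangement of $\ga_0$. Therefore $1/\rho=\ga^\sharp\circ\tau$.

Let $\mu\uparrow\la^\sharp$ in \eqref{deficit} and apply Fatou's lemma. The limit function $z$ satisfies $0<z<\beta$ on $(0,V)$. The first term gives
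\[
|\nabla u|=\ga^\sharp(\tau)z(\tau)u>0\quad\text{a.e. in }A.
\]
Hence the level sets of $\omega$ in $A$ are null, and $\tau=\ell(\omega)$. Let $t_0<t_1\le+\infty$ be the essential infimum and supremum of $\omega$ in $A$. Then $|\nabla\omega|=b(\omega)$ for a positive Borel function $b$ on $(t_0,t_1)$. On this interval $0<\ell<V$, so the other two terms give
\[
P(E_t;\partial A)=0,\qquad P(E_t;A)=2\pi\sqrt{\ell(t)}\qquad\text{for a.e. }t\in(t_0,t_1).
\]
By the coarea formula, $\ell(t)=\int_t^{t_1}2\sqrt{\ell(s)}/b(s)\,ds$. Since $\ell(t_0)=V$, this means that
\[
R-\sqrt{\ell(t)}=\int_{t_0}^t\frac{ds}{b(s)}\qquad\text{for }t_0\le t<t_1.
\]

Let $F_N$ be the Lipschitz function with $F_N(0)=0$ whose derivative is $\min\{N,1/b\}$ on $(t_0,t_1)$ and $0$ elsewhere. Then $|\nabla(F_N(\omega))|\le1$ in $A$, and
\[
|D(F_N(\omega))|(\partial A)=\int_0^\infty F_N'(t)P(E_t;\partial A)\,dt=0.
\]
So $F_N(\omega)$ has a $1$-Lipschitz representative on $\R^2$. The same holds for the limit $f$ as $N\to\infty$, which equals $R-\sqrt\tau$ a.e.\ in $A$ and $0$ outside.

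The function $f$ attains its maximum $R$ at some point $x_0$. Hence $f\ge(R-|x-x_0|)_+$. The two sides have the same integral, as $\tau$ preserves measure, so they coincide. It follows that the Lipschitz domain $A$ is $B_R(x_0)$ and that $\tau=|x-x_0|^2$ a.e.
\end{proof}

\subsection{The coated disc}

\begin{proof}[Proof of Proposition~\ref{coated}]
Here $\ga=1$ on $(0,r^2)$ and $\ga=1/a$ on $(r^2,V)$. Condition \eqref{flux} means that $y(r^2)\le y(V)$. The function
\[
2vyp'=y(1-p^2)-\la\ga vy
\]
vanishes at $0$ and jumps downwards at $r^2$. By \eqref{energy}, its derivative in each phase is $-\la\ga y<0$. Thus $p$ decreases strictly and $y$ is unimodal.

If $y(r^2)\le y(V)$, it follows that $y<y(r^2)$ on $(0,r^2)$ and $y>y(r^2)$ on $(r^2,V)$. The conductivity is then flux-ordered. The converse follows from the continuity of $y$.\medskip

Set $\xi=r\sqrt\la$, $j=j'_{1,1}$ and $p_r=p(r^2)$, and let $j_{\nu,k}$ be the positive zeros of $J_\nu$. In the core, $U(s)$ is a multiple of $J_0(\sqrt\la\,s)$, so $\xi<j_{0,1}<j_{1,1}$. The product formula for $J_1$ gives
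\[
p_r=\frac{\xi J_1'(\xi)}{J_1(\xi)}=1-\xi^2\Psi(\xi),\qquad\Psi(\xi)=\sum_{k\ge1}\frac2{j_{1,k}^2-\xi^2}.
\]
The function $\Psi$ is strictly increasing, and $\Psi(j)=j^{-2}$. In particular, $p_r>0$ if and only if $\xi<j$.\medskip

Suppose that $\beta<+\infty$ and that \eqref{flux} fails. We show that $\beta r>j^2$. We have $p(V)<0$, and \eqref{bcp} gives
\begin{equation}\label{br}
\beta r=\frac{\la rR}{1+p(V)}>\frac{\xi^2}{1+p(V)}.
\end{equation}
This settles the case $\xi\ge j$. If $\xi<j$, then $p_r>0$. Put $t=y(r^2)$. There is $v_2\in(r^2,V)$ such that $y(v_2)=t$, $p(v_2)<0$ and $y>t$ on $(r^2,v_2)$. By \eqref{energy},
\[
t\big(p_r^2-p(v_2)^2\big)=\frac\la a\int_{r^2}^{v_2}vy'\,dv=-\frac\la a\int_{r^2}^{v_2}(y-t)\,dv<0.
\]
Hence $p(V)<p(v_2)<-p_r$, and \eqref{br} yields
\[
\beta r>\frac{\xi^2}{1-p_r}=\frac1{\Psi(\xi)}>j^2.
\]

Finally, suppose that \eqref{flux} holds. Then $p_r>0$, so $\la<j^2/r^2$. By \eqref{ricp}, $p(V)>-\la(R^2-r^2)/(2a)$. Using \eqref{bcp}, we find
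\[
1<\frac{j^2}{r^2}\Big(\frac R\beta+\frac{R^2-r^2}{2a}\Big).
\]
As $R\downarrow r$, the right-hand side tends to $\beta^*/\beta$. If $\beta>\beta^*$, condition \eqref{flux} must therefore fail for $R$ close to $r$.
\end{proof}

\section{Further remarks}\label{further}

\subsection{Dirichlet boundary conditions}

For $\beta=+\infty$, Theorem~\ref{main} shows that the planar minimiser of Alvino, Trombetti and Lions is unique, and it characterises this minimiser for every distribution of conductivities.

The last proof shows that \eqref{flux} implies $\la_\beta(B_r,B_R)<\la^N(B_r)$. This is the local stability condition of \cite[Theorem 1.2]{CV}. In its Dirichlet version, \cite[Theorem 5.1]{CV}, the two inequalities appear to be interchanged. The sign computed in the proof there, namely that of $(a-1)U''(r^-)$, agrees with Theorem~\ref{twophase}.

\subsection{The limit problem}

Let $\Om$ be a smooth domain and let $h\in L^1(\partial\Om)$ be non-negative. The thin-layer eigenvalue studied in \cite{DPO} is
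\[
\Lambda_\beta(\Om,h)=\min_{\varphi\in H^1(\Om)\setminus\{0\}}\frac{\displaystyle\int_\Om|\nabla\varphi|^2\,dx+\int_{\partial\Om}\frac{\beta\,\varphi^2}{1+\beta h}\,d\Hu}{\displaystyle\int_\Om\varphi^2\,dx}.
\]
Theorem~\ref{twophase} allows us to optimise over $\Om$ and $h$ together.

\begin{teor}
Let $\beta\le\beta^*$ and $h_0>0$. If $|\Om|=\pi r^2$ and $\int_{\partial\Om}h\,d\Hu=2\pi rh_0$, then
\[
\Lambda_\beta(\Om,h)\ge\Lambda_\beta(B_r,h_0).
\]
\end{teor}

The range of $\beta$ is sharp. By \cite[Theorem 4.1]{DPO}, if $\beta>\beta^*$ and $h_0$ is small, the inequality fails for some $h$ already when $\Om=B_r$.

\begin{proof}
It suffices to bound the quotient from below for smooth $\varphi$. By approximation, we may also assume that $h$ is smooth and positive. For small $a$, let
\[
A_a=\Om\cup\{x+t\nu(x):x\in\partial\Om,\ 0\le t<ah(x)\},\qquad|A_a|=\pi R_a^2.
\]
Then $R_a^2-r^2=2rh_0a+O(a^2)$. Extend $\varphi$ to the layer by
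\[
\varphi(x+t\nu(x))=\varphi(x)\Big(1-\frac{\beta t}{a(1+\beta h(x))}\Big).
\]
As $a\to0$, the Rayleigh quotient of this extension for the pair $(\Om,A_a)$ converges to the quotient above. By Theorem~\ref{twophase}, it is at least $\la_a=\la_\beta(B_r,B_{R_a})$.

For the concentric pair, \eqref{ricp} and \eqref{bcp} give
\[
1+p(r^2)\le\la_a\Big(\frac{R_a}\beta+\frac{R_a^2-r^2}{2a}\Big),\qquad\text{so that}\qquad z(r^2)\ge\frac\beta{1+\beta h_0}+o(1).
\]
The restriction of the eigenfunction to $B_r$ is a positive Robin eigenfunction of the Laplacian, with parameter $z(r^2)$ and eigenvalue $\la_a$. The first Robin eigenvalue is continuous and increasing in the parameter. Hence $\liminf_{a\to0}\la_a\ge\Lambda_\beta(B_r,h_0)$.
\end{proof}

\subsection{Higher dimensions}\label{high}

In $\R^n$ with $n\ge3$, no value of $\beta$ makes the concentric ball optimal for all $a$ and $R$, even with the core fixed. To see this, take $R=r+a$. Integration along radii gives
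\[
\int_{\partial B_r}u^2+\int_{B_R\setminus B_r}u^2\le C\Big(a\int_{B_R\setminus B_r}|\nabla u|^2+\int_{\partial B_R}u^2\Big),
\]
with $C$ independent of $a\in(0,1)$. By the Poincar\'e inequality with trace term in $B_r$, the eigenvalue $\la_\beta(B_r,B_R)$ stays bounded away from zero as $a\to0$.

Now let $A=B_{r+a/2}\cup B_\varepsilon(x_0)$, where $|x_0|=r+a/2$ and $\varepsilon$ is chosen so that $|A|=|B_R|$. Then $\varepsilon$ is of order $a^{1/n}$, and the insulator contains a ball of radius $\varepsilon/2$. Testing with the first Dirichlet eigenfunction of that ball gives
\[
\la_\beta(B_r,A)\le Ca^{1-2/n}\to0.
\]
Together with Theorems~\ref{CVthm} and~\ref{twophase}, this yields the following conclusion for $n\ge2$ and $0<\beta<+\infty$. The ball $B_R$ minimises $\la_\beta(B_r,\cdot)$ at fixed volume for all $a\in(0,1)$ and all $R>r$ if and only if $n=2$ and $\beta\le\beta^*$.

\end{document}
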